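# A Lyapunov function and the exact phase diagram for dynamic alternative routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibria and the long-time behaviour of the Gibbens–Hunt–Kelly mean-field model of dynamic alternative routing, for every capacity and every load. There are at most three equilibria, and three occur for some load if and only if the capacity is at least 214. The outer two are then exponentially stable and the middle one is a saddle. An explicit Lyapunov function shows that every trajectory converges. For the original loss network on the complete graph with $N$ stations, we prove the Erlang fixed point approximation whenever the equilibrium is unique. When there are three equilibria, its mixing time is $e^{\Theta(N^2)}$.

## 1. Introduction

### 1.1 The model

In the *DAR network*, each pair of $N$ stations is joined by a link of capacity $C$. Calls arrive for each pair at rate $\lambda$ and last an exponential time of mean 1. A call uses its direct link if that link is not full. Otherwise it picks a third station uniformly and holds both links of the resulting path. It is lost if either of them is full.

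Let $Q(\alpha)$ be the generator on $\{0,\dots,C\}$ with birth rate $\alpha$ and death rate $k$ in state $k$. Its invariant law is $\pi_\alpha(k)\propto\alpha^k/k!$, and $E(\alpha)=E_C(\alpha)=\pi_\alpha(C)$ is Erlang's function. The mean-field equation of Gibbens, Hunt and Kelly [GHK] is
$$\dot x=x\,Q\big(\lambda h(x_C)\big),\qquad h(B)=1+aB(1-B),\tag{1}$$
with $a=2$. We allow any $a>0$. The equilibria are the laws $\pi_{\lambda h(B)}$ for which
$$B=E(\lambda h(B)).\tag{2}$$
The *slope* of an equilibrium is $\kappa=\lambda h'(B)E'(\lambda h(B))$.

### 1.2 Previous results

It was observed numerically in [GHK] that (2) can have three solutions. That paper asserts that the outer two are stable and the middle one is unstable.

Martirosyan and Robert [MR, Theorem 3.1] take $a>1$, $\lambda=\nu C$ and $C$ sufficiently large. Put $\nu_a=1/\max_{B\in[0,1]}(1-B)h(B)$, so that $\nu_2\approx0.937$. They find three solutions when $\nu_a<\nu<1$, and prove uniqueness when $\nu>1$. They leave open the exact number of solutions for $\nu<1$, and the stability assertion of [GHK]. They give sufficient conditions for stability in a $C=\infty$ limit and in a second model, called RIST. They name the lack of a Lyapunov function as the main obstacle: the relative entropy constructions of [T, BDFR] do not apply to (1).

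Olesker-Taylor [O] studies an approximating chain with $M$ links and no graph structure. Each link evolves by $Q(\lambda h(B))$, where $B$ is the current fraction of full links and $a=2$. For $\lambda=\nu C$ and $C$ sufficiently large, the mixing time is $O(\log M)$ if $\nu\notin[\nu_2,1]$, and at least $e^{cM}$ if $\nu_2<\nu<1$. The DAR network is expected there to behave in the same way.

For the DAR network itself, (1) is the limit over bounded time intervals from suitable initial states [CH, GM]. Brightwell and Luczak [BL] prove rapid mixing and concentration around the fixed point when $\lambda<1/12$ or $\lambda\ge8000C^2\log(240C^2)$. They expect these results to hold whenever the fixed point is unique.

Global convergence was recently proved in [CJPB] for a retrial model in which rerouting has no cost and the equilibrium is always unique.

### 1.3 New results

**Theorem 1 (exact count).** There is a threshold $C_*(a)$, finite if and only if $a>1$, with the following properties.

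1. If $C<C_*(a)$, then (2) has exactly one solution for every $\lambda>0$.
2. If $C\ge C_*(a)$, there are $0<\lambda_-<\lambda_+<C$ such that (2) has exactly three solutions for $\lambda\in(\lambda_-,\lambda_+)$, two for $\lambda=\lambda_\pm$, and one otherwise. When there are three, the outer two have $\kappa<1$ and the middle one has $\kappa>1$.
3. For $a>1$ we have $\lambda_-<\nu_aC$. As $C\to\infty$, $\lambda_-/C\to\nu_a$ and $\lambda_+/C\to1$.
4. $C_*(2)=214$. For $a=2$, a unique equilibrium always has $\kappa<1$.

We treat the dynamics in a setting that covers both models of [MR]. Consider an Erlang queue with $d$ classes and state space $\mathcal X=\{z\in\mathbb N^d:|z|\le C\}$, where $|z|=\sum_i z_i$. Its service rates satisfy $\mu_i>\mu:=\mu_d>0$ for $i<d$. For a law $x$ on $\mathcal X$, put $B=x(\{|z|=C\})$.

The arrival rates $\alpha_i$, $i<d$, are positive constants, and $\alpha_d=f(B)$. We assume that $f\in C^1[0,1]$, that $f>0$ on $(0,1]$, and that the total rate $\alpha(B)=\sum_i\alpha_i$ is positive at $B=0$. No monotonicity of $f$ is assumed. We call the resulting nonlinear forward equation the *feedback system*.

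Its equilibria are the product-form laws with $B=E(\rho(B))$, where $\rho(B)=\sum_i\alpha_i/\mu_i$. The slope is $\kappa=\frac{d}{dB}E(\rho(B))$. Equation (1) is the case $d=1$, $\mu=1$, $f=\lambda h$. RIST with $p\le\infty$ retrials is the case $d=2$, $\alpha_1=\lambda$, $f(B)=\lambda\sum_{j=1}^pB^j$; for $p=\infty$ this $f$ is singular at $B=1$.

**Theorem 2 (dynamics).**

1. The feedback system has an explicit strict Lyapunov function, given by (8) below. If there are finitely many equilibria, every solution converges to one of them.
2. The linearization at an equilibrium has real spectrum. Its largest eigenvalue has the sign of $\kappa-1$. All other eigenvalues, counted with multiplicity, are negative.

For equation (1) the Lyapunov function is
$$V(x)=\sum_{k=1}^C kx_k\Big(\log\frac{kx_k}{x_{k-1}}-1\Big)-\sum_{k=0}^Cx_k\log(k!\,x_k)-\lambda\int_0^{x_C}h(s)\,ds .$$

**Corollary 3.**

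1. For all $a,C,\lambda$, every solution of (1) converges. When there are three equilibria, the outer two are exponentially stable. The middle one is a hyperbolic saddle with one unstable direction, and it attracts only a Lebesgue-null set.
2. For RIST with $p<\infty$, every solution converges.
3. Consider RIST with $p=\infty$ and $C\ge2$. If $\lambda/\mu_2<C$, the unique equilibrium is exponentially stable and attracts every initial law with $B<1$. Whenever there are two equilibria with $B<1$, the lower is exponentially stable and the upper is a saddle.

For the stochastic models take $a=2$. We distinguish two regimes:

- **(U)** the equilibrium is unique, that is, $C\le213$, or $C\ge214$ and $\lambda\notin[\lambda_-,\lambda_+]$;
- **(B)** $C\ge214$ and $\lambda_-<\lambda<\lambda_+$.

Let $X_{uv}(t)$ be the point mass at the load of link $uv$. Let $X^u=\frac1{N-1}\sum_{v\ne u}X_{uv}$ be the load distribution at station $u$. For a real symmetric array with zero diagonal, define the cut norm
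$$\|y\|_\square=N^{-2}\max_{s,s'\in[-1,1]^N}\Big|\sum_{u,v}s_us'_vy_{uv}\Big|.$$
For vector-valued arrays we sum this over the coordinates. We identify a law $\pi$ with the array equal to $\pi$ on every link, and write $|\cdot|$ for the $\ell^1$ norm.

**Theorem 4 (the DAR network).** Fix $C$ and $\lambda$.

1. In regime (U), let $\pi$ be the equilibrium. For each $\varepsilon>0$ there are $T,c>0$ such that, for all large $N$, all initial states and all $t\ge T$,
$$\mathbb P(\|X(t)-\pi\|_\square>\varepsilon)\le e^{-cN^2},\qquad \mathbb P\big(\max_u|X^u(t)-\pi|>\varepsilon\big)\le e^{-cN}.$$
In particular, these bounds hold in stationarity.
2. In regime (B), let $\pi$ be either outer equilibrium. There is $\delta>0$ such that for each $\varepsilon>0$ there are $T,c>0$ with the following property. For all large $N$ and all initial states with $\|X(0)-\pi\|_\square\le\delta$,
$$\mathbb P\big(\|X(t)-\pi\|_\square\le\varepsilon\text{ for all }T\le t\le e^{cN^2}\big)\ge1-e^{-cN^2}.$$
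The total variation mixing time is $e^{\Theta(N^2)}$.

**Theorem 5 (the approximating chain).** For every $C$, the chain of [O] has mixing time $O(\log M)$ in regime (U) and $e^{\Theta(M)}$ in regime (B).

By Theorem 1, this contains the result of [O] quoted above. For large $C$ it also settles the boundary cases $\nu=\nu_2$ (slow) and $\nu=1$ (fast).

We do not treat the stochastic models at $\lambda=\lambda_\pm$. Theorem 4(1) extends the law of large numbers of [BL] to all of (U), but not their total variation bound or their finer error estimates.

## 2. Counting equilibria

The function $E$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. Define
$$q(B)=q_C(B)=\alpha E'(\alpha),\qquad \alpha=E^{-1}(B).$$

**Lemma 6.** On $(0,1)$ we have $q''<0$, $0<q<1-B$ and $q'>-1$. For fixed $B$, $q_C(B)$ increases strictly to $1-B$ as $C\to\infty$.

The bounds $q<1-B$ and $q'>-1$ express the classical monotonicity and concavity of the carried load (see [H]). The key point here is the concavity of $q$.

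*Proof.* Let $K$ be the number of free circuits under $\pi_\alpha$, with mean $n$ and variance $v>0$. In this proof a dot denotes $\alpha\,d/d\alpha$. Differentiating $\pi_\alpha$ gives $\dot B=nB$ and $\dot n=-v$. In particular $q=nB$.

Flow balance shows that the mean load is $m=C-n=\alpha(1-B)$. Differentiating this gives
$$v=m-\alpha q,\qquad\text{that is,}\qquad q=(1-B)(1-v/m).\tag{3}$$
Thus $0<q<1-B$.

Put $u=v/n>0$, $\ell=\alpha B$, $g=q'(B)=\dot q/q=n-u$, and $F=\dot g$. By (3), $\dot v=v-\alpha q(1+g)$. Hence $\dot u=u+u^2-\ell(1+g)$, and
$$F=-nu-\dot u=\ell(1+g)-u(1+n+u).$$
Differentiate the last expression, using $\dot\ell=(1+n)\ell$, $\dot n=-nu$ and $\dot u=-nu-F$:
$$\dot F=(1+n)\big[F+u(1+n+u)\big]+\ell F+(nu+F)(1+n+2u)+nu^2 .$$
So $\dot F>0$ wherever $F\ge0$. If $F\ge0$ at some point, then $F$ is positive and increasing from there on, and $g\to\infty$ as $\log\alpha\to\infty$. This contradicts $g<n\le C$. Hence $q''=F/q<0$.

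The tangent to the positive concave function $q$ at $B$ is nonnegative at 1. This gives $g\ge-q/(1-B)>-1$. Since $n<(1-B)/B$, it follows that $v<n(n+1)<B^{-2}$. Also $m>C-1/B$. Now (3) gives $q_C(B)\to1-B$.

Finally, let $P_C(j)=B\prod_{i<j}\big((C-i)/E_C^{-1}(B)\big)$ be the law of $K$ at fixed $B$. The sequence $\log(P_{C+1}(j)/P_C(j))$ is convex, vanishes at $j=0$, and equals $+\infty$ at $j=C+1$. So there is a half-integer $j_0$ such that, for $0\le j\le C+1$, $P_{C+1}(j)>P_C(j)$ exactly when $j>j_0$. Therefore
$$n_{C+1}-n_C=\sum_j(j-j_0)\big(P_{C+1}(j)-P_C(j)\big)>0.\qquad\square$$

*Proof of Theorem 1, parts 1–3.* Equation (2) reads $\lambda=\Lambda(B)$, where $\Lambda(B)=E^{-1}(B)/h(B)$. We have $\Lambda(0+)=0$, $\Lambda(1-)=\infty$, and
$$(\log\Lambda)'=\frac{1-\kappa}{q},\qquad \kappa=\frac{qh'}{h}.$$
For $B\ge1/2$ we have $\kappa\le0$. For $B<1/2$ we have $\kappa=q/R$, where
$$R=\frac h{h'}=\Big(\frac1a+\frac14\Big)\frac1s-\frac s4,\qquad s=1-2B .$$
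The function $R$ is convex. So $q-R$ is strictly concave on $(0,1/2)$, and it is negative near both ends. Hence $I_C=\{q_C>R\}$ is either empty or an interval $(b_1,b_2)$.

If $I_C$ is empty, then $\Lambda'\ge0$ with at most one zero, so $\Lambda$ is strictly increasing. Otherwise $\Lambda'$ is positive on $(0,b_1)$, negative on $(b_1,b_2)$ and positive on $(b_2,1)$. This gives the stated counts and slopes, with $\lambda_+=\Lambda(b_1)$ and $\lambda_-=\Lambda(b_2)$.

Let $H(B)=(1-B)h(B)$, so that $H'=a(1-B)(1-3B)-1$. By Lemma 6, the sets $I_C$ increase with $C$, and their union is
$$\{B<1/2:1-B>R(B)\}=\{H'>0\}.$$
This set is empty if $a\le1$. If $a>1$, it is $(0,b_*)$, where $b_*$ maximizes $H$. So we may take $C_*(a)=\inf\{C:I_C\ne\emptyset\}$.

For the remaining claims, use
$$\frac{\Lambda(B)}C=\frac{1-n/C}{H(B)},\qquad 0<n<1/B .$$
Since $H(b_1)>1$, we get $\lambda_+<C$. Since $b_2\le b_*$ and $b_2\to b_*$, we get $\lambda_-\le\Lambda(b_*)<\nu_aC$ and $\lambda_-/C\to\nu_a$. Each fixed $B\in(0,b_*)$ lies in $I_C$ for large $C$, so $\liminf\lambda_+/C\ge1/H(B)$. Letting $B\to0$ gives $\lambda_+/C\to1$. $\square$

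*Proof of part 4.* Write $(k)_j$ for the falling factorial, and put $M_j=\mathbb E(K)_j$. Multiply the balance relation $\alpha P_C(k+1)=(C-k)P_C(k)$ by $(k+1)_j=(k)_j+j(k)_{j-1}$ and sum over $k$. For $j\ge1$ this gives
$$(\alpha-C+2j)M_j+M_{j+1}=j(C+1-j)M_{j-1}.$$
Take $\alpha=C+8$ and put $t_j=M_j/M_{j-1}\ge0$. We obtain a case of Legendre's continued fraction:
$$t_j=\frac{j(C+1-j)}{8+2j+t_{j+1}},\qquad n=t_1 .\tag{4}$$
For $C\in\{213,214\}$, the bound $t_{22}\ge0$ gives $t_{21}\in[0,82]$. Each entry below follows from the preceding one by five applications of (4), rounding outwards.

| $C$ | $t_{21}$ | $t_{16}$ | $t_{11}$ | $t_6$ | $t_1=n$ |
|---|---|---|---|---|---|
| 213 | [0, 82] | [38.6, 41.1] | [34.09, 34.19] | [26.002, 26.008] | [8.8288, 8.8290] |
| 214 | [0, 82] | [38.8, 41.3] | [34.20, 34.30] | [26.081, 26.086] | [8.8550, 8.8552] |

At $\alpha=C+8$, flow balance and (3) give
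$$B=\frac{n+8}{C+8},\qquad q=nB,\qquad q'=2n+9-\frac Cn .$$
For $a=2$ we have
$$R=\frac3{4s}-\frac s4,\qquad R'=\frac3{2s^2}+\frac12,\qquad R''=\frac6{s^3}\ge6 .$$

For $C=214$ the table gives $q>0.67230$ and $R<0.67224$. So $I_{214}\neq\emptyset$.

For $C=213$ it gives $q<0.67233$, $R>0.67281$, $q'\in(2.532,2.533)$ and $R'\in(2.587,2.588)$. Since $(q-R)''\le-6$ on $(0,1/2)$,
$$\sup_{(0,1/2)}(q_{213}-R)\le-0.00048+\frac{0.056^2}{12}<0 .$$
By monotonicity in $C$, we have $\kappa<1$ everywhere when $C\le213$. When $C\ge214$, a unique solution lies outside $[b_1,b_2]$, so again $\kappa<1$. $\square$

## 3. The Lyapunov function

The function is a discrete Fisher information, minus an entropy term, minus a potential of $B$. Similar information functionals are used in Poisson approximation [KHJ, Y]. Differentiating them by means of an intertwining relation is in the spirit of the discrete Bakry–Émery method [CDP, CJ].

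Let $Y=\{|z|\le C-1\}$ and $\partial Y=\{|z|=C-1\}$. For $z\in Y$, put
$$b_i(z)=\mu_i(z_i+1)x(z+e_i),\qquad J_i(z)=\alpha_ix(z)-b_i(z).$$
Set both to zero outside $Y$. The feedback system is then $\dot x(z)=\sum_i[J_i(z-e_i)-J_i(z)]$.

Let $A$ be the forward operator of the Erlang queue of capacity $C-1$ with the current rates:
$$Ay(z)=\sum_j\alpha_jy(z-e_j)+1_{z\notin\partial Y}\Big(\sum_j\mu_j(z_j+1)y(z+e_j)-\alpha y(z)\Big)-\sum_j\mu_jz_j\,y(z).$$

**Lemma 7.** On $Y$,
$$\dot x=Ax-1_{\partial Y}\sum_jJ_j,\qquad \dot b_i=Ab_i+\mu_iJ_i .\tag{5}$$

*Proof.* The first identity separates out the flux between $Y$ and the full states.

For the second, write the forward equation at $z+e_i$ and multiply it by $\mu_i(z_i+1)$. The four kinds of transition contribute as follows.

- Arrivals into $z+e_i$ give $\sum_j\alpha_jb_i(z-e_j)+\mu_i\alpha_ix(z)$.
- Departures into it give $1_{z\notin\partial Y}\sum_j\mu_j(z_j+1)b_i(z+e_j)$.
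- Arrivals out of it give $-1_{z\notin\partial Y}\,\alpha b_i(z)$.
- Departures out of it give $-(\sum_j\mu_jz_j+\mu_i)b_i(z)$.

The sum is $Ab_i+\mu_iJ_i$. $\square$

For strictly positive $x$, put $r_i=b_i/x$ and $r=\sum_ir_i$ on $Y$. Define
$$\mathcal I_i=\sum_Yb_i(\log r_i-1),\qquad S=\sum_{z\in\mathcal X}x(z)\log\Big(x(z)\prod_i\mu_i^{z_i}z_i!\Big),\qquad m_i=\sum_{z\in\mathcal X}z_ix(z).$$
Summation by parts gives
$$\dot S=\sum_i\sum_YJ_i\log r_i,\qquad \dot m_i=\sum_YJ_i,\qquad \dot B=\sum_{\partial Y}x\,(\alpha-r).\tag{6}$$
We also have $\dot{\mathcal I}_i=\sum_Y(\dot b_i\log r_i-r_i\dot x)$. By (5), this becomes
$$\dot{\mathcal I}_i=-D_i+\mu_i\sum_YJ_i\log r_i+\sum_{\partial Y}x\,r_i(\alpha-r).\tag{7}$$
Here, writing $c(z,z')$ for the jump rates of the queue of capacity $C-1$,
$$D_i=\sum_{z\ne z'\in Y}c(z,z')\,x(z)\Big[r_i(z')-r_i(z)-r_i(z)\log\frac{r_i(z')}{r_i(z)}\Big].$$
Since $\log s\le s-1$, we have $D_i\ge0$. By irreducibility, $D_i=0$ only if $r_i$ is constant on $Y$.

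*Proof of Theorem 2(1).* Define
$$V=\sum_i\mathcal I_i-\mu S-\sum_{i<d}(\mu_i-\mu)\,m_i\log\alpha_i-\int_0^B\alpha(s)\,ds .\tag{8}$$
Combining (6) and (7), and using $J_i=x(\alpha_i-r_i)$, we obtain
$$\dot V=-\sum_iD_i-\sum_{i<d}(\mu_i-\mu)\sum_Yx\,(\alpha_i-r_i)\log\frac{\alpha_i}{r_i}-\sum_{\partial Y}x\,(\alpha-r)^2 .$$
All three terms are nonpositive. If they all vanish, then each $r_i$ is constant, $r_i=\alpha_i$ for $i<d$, and $r=\alpha$. Hence $r_d=\alpha_d$ as well, all fluxes vanish, and $x$ is an equilibrium. So $V$ is a strict Lyapunov function on the strictly positive laws.

Every solution is strictly positive for $t>0$. Indeed, $\min\alpha>0$ gives $B(t)>0$ for $t>0$, and then all the rates $\alpha_i$ are positive.

The $\omega$-limit set $\Omega$ of a solution is nonempty, compact and connected, and the time-one map sends it onto itself. So $\Omega$ consists of strictly positive laws, at which $V$ is continuous. Since $V(x(t))$ is monotone, $V$ is constant on $\Omega$. Hence $\Omega$ consists of equilibria. If these are finite in number, $\Omega$ is a single point. $\square$

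## 4. The spectrum

*Proof of Theorem 2(2).* Fix an equilibrium $\pi$. Let $L$ be the generator with the rates frozen at their equilibrium values. It is self-adjoint in $L^2(\pi)$. Choose an orthonormal basis $(\varphi_j)$ of the mean-zero functions with $L\varphi_j=-\theta_j\varphi_j$.

We first show that $\theta_j\ge\mu$. For frozen rates the identities (5) are linear, and they give
$$\dot J_i=AJ_i-\mu_iJ_i-\alpha_i1_{\partial Y}\sum_kJ_k .$$
By reversibility, $A$ is nonpositive in $\ell^2(Y,1/\pi)$. So $\mathcal E=\sum_i\sum_YJ_i^2/(\alpha_i\pi)$ satisfies
$$\dot{\mathcal E}\le-2\mu\mathcal E-2\sum_{\partial Y}\frac{(\sum_kJ_k)^2}{\pi}\le-2\mu\mathcal E .$$
For the signed solution $x=e^{-\theta_jt}\pi\varphi_j$, we have $\mathcal E(t)=e^{-2\theta_jt}\mathcal E(0)$. Moreover $\mathcal E(0)>0$, because $\varphi_j$ is not constant. Hence $\theta_j\ge\mu$.

Write $x=\pi(1+\varphi)$ with $\varphi$ of mean zero, and let $\chi$ be the indicator of $\{|z|=C\}$. The linearized feedback system is
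$$\dot\varphi=L\varphi+f'(B)\langle\chi,\varphi\rangle\psi,\qquad \psi=\frac{\mu z_d}{\alpha_d}-1+\chi=-\frac{Lz_d}{\alpha_d}.$$
Put $\zeta_j=\langle z_d,\varphi_j\rangle/\alpha_d$. The two expressions for $\psi$ give
$$\langle\psi,\varphi_j\rangle=\theta_j\zeta_j,\qquad\langle\chi,\varphi_j\rangle=(\theta_j-\mu)\zeta_j .$$
By the determinant formula for a rank-one perturbation, the characteristic polynomial is
$$\big(1-f'(B)\,\Gamma(s)\big)\prod_j(s+\theta_j),\qquad \Gamma(s)=\sum_j\frac{\theta_j(\theta_j-\mu)\zeta_j^2}{s+\theta_j}.$$
The numerators in $\Gamma$ are nonnegative, and
$$\Gamma(0)=\frac{\operatorname{Cov}_\pi(z_d,\chi)}{\alpha_d}=\frac{\partial E(\rho)}{\partial\alpha_d}>0 .$$
In particular $f'(B)\Gamma(0)=\kappa$.

For nonreal $s$, the value $\Gamma(s)$ is nonreal, so all eigenvalues are real. On $[0,\infty)$ we have $\Gamma'<0$, and $\Gamma$ tends to 0. Hence there is no eigenvalue in $[0,\infty)$ if $\kappa<1$. If $\kappa\ge1$ there is exactly one. It is simple, and it is zero exactly when $\kappa=1$. $\square$

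*Proof of Corollary 3.* Part 1 follows from Theorems 1 and 2, the principle of linearized stability, and the stable manifold theorem.

In part 2, the equation $B=E(\rho(B))$ is equivalent to a polynomial equation that fails at $B=0$. So it has finitely many solutions, and Theorem 2(1) applies.

For part 3, put $\rho_i=\lambda/\mu_i$ and
$$U(\rho)=\frac{E_C(\rho)}{1-E_C(\rho)}=\frac{\rho E_{C-1}(\rho)}C .$$
Equilibria correspond to zeros of $\rho_1+\rho_2U(\rho)-\rho$. The derivative of this function at a zero is $\kappa-1$.

With $b=E_{C-1}(\rho)$, we have $U'=(b+q_{C-1}(b))/C$. By Lemma 6, $U'$ is strictly increasing and less than $1/C$. So if there are two zeros, the first has $\kappa<1$ and the second has $\kappa>1$. If $\rho_2<C$, there is exactly one zero, and it has $\kappa<1$.

Finally, $\alpha=\lambda/(1-B)$ and $x(\partial Y)\le1-B$ give $\dot B\le\lambda-\mu_2CB$. If $\rho_2<C$, this yields $B(t)\le\max(B(0),\rho_2/C)<1$. The singularity of $f$ is never approached, so the proof of Theorem 2(1) applies. $\square$

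## 5. The network on the complete graph

From now on $a=2$. Let $\gamma(s,s')=s(1-s')+s'(1-s)$. For an array $x=(x_e)$ of laws indexed by the links, put $B_e=x_e(C)$ and
$$\alpha_{uv}(x)=\lambda\Big(1+\frac1{N-2}\sum_{w\ne u,v}\gamma(B_{uw},B_{vw})\Big)\in[\lambda,2\lambda].$$
In the DAR network, a non-full link $e$ gains a call at rate $\alpha_e(X)$. Each link loses a call at a rate equal to its load. So, although $X$ is not Markov, it differs by a martingale from the time integral of the drift $\Phi(X)_e=X_eQ(\alpha_e(X))$. We compare it with the deterministic system
$$\dot x_e=x_eQ(\alpha_e(x)).\tag{9}$$
On constant arrays, (9) reduces to (1).

### 5.1 A law of large numbers from any initial state

We use the following standard consequence of the exponential martingale inequality (see [DN]). A compensated jump process with jumps $O(1/k)$ and total jump rate $O(k)$ exceeds a fixed level during a fixed time interval with probability at most $2e^{-ck}$.

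**Lemma 8.** The map $\Phi$ is Lipschitz for $\|\cdot\|_\square$, uniformly in $N\ge3$. Let $x$ solve (9) with $x(0)=X(0)$. For all $T,\varepsilon>0$ there is $c>0$ such that, for large $N$ and all initial states,
$$\mathbb P\Big(\sup_{t\le T}\|X(t)-x(t)\|_\square>\varepsilon\Big)\le e^{-cN^2}.$$

*Proof.* The array $\alpha(x)$ is a combination of arrays $s_us'_v$ with $s,s'\in[0,1]^N$, with total weight at most $\lambda(1+2N/(N-2))\le7\lambda$. So entrywise multiplication by $\alpha(x)$ increases the cut norm by a factor of at most $7\lambda$.

Write $\|y\|_1=N^{-2}\sum_{u,v}|y_{uv}|$, which is at least $\|y\|_\square$. The difference $\alpha_{uv}(x)-\alpha_{uv}(x')$ is a sum of four terms. Up to exchanging $u$ and $v$, each has the form
$$\frac\lambda{N-2}\sum_w(B_{uw}-B'_{uw})\,y_{vw},\qquad|y_{vw}|\le1 .$$
For each fixed $v$, we have $\sum_u|\sum_w(B_{uw}-B'_{uw})y_{vw}|\le N^2\|x-x'\|_\square$. Hence
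$$\|\alpha(x)-\alpha(x')\|_1\le12\lambda\|x-x'\|_\square .\tag{10}$$
Since $Q(\alpha)$ is affine in $\alpha$, these two bounds give the Lipschitz property.

The maximum defining the cut norm is attained at sign vectors. Fix two sign vectors and a coordinate. The corresponding linear statistic of $X$ has jumps of size at most $4/N^2$, because a transition changes at most two links. Its total jump rate is at most $(\lambda+C)N^2$.

Apply the martingale inequality and a union bound over the $4^N(C+1)$ choices. The martingale part of $X$ then stays below any fixed level in cut norm on $[0,T]$, except with probability $e^{-cN^2}$. Gronwall's lemma completes the proof. $\square$

### 5.2 Attraction in the deterministic system

**Lemma 9.** Let $\dot\xi=\xi Q(\alpha(t))$ with $\alpha_-\le\alpha(t)\le\alpha_+$. Then for every $k$,
$$\pi_{\alpha_-}[k,C]-Ce^{-t}\le\xi(t)[k,C]\le\pi_{\alpha_+}[k,C]+Ce^{-t}.$$
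If $\xi(0)$ lies stochastically between $\pi_{\alpha_-}$ and $\pi_{\alpha_+}$, so does $\xi(t)$. If $\alpha$ is constant, then $|\xi(t)-\pi_\alpha|\le2Ce^{-t}$.

*Proof.* Couple two queues by sharing arrivals and pairing departures as far as possible. This coupling is monotone in the initial state and in the arrival rate. For equal arrival rates, the gap between the queues never increases, and it decreases at a rate at least equal to its size. So its mean is at most $Ce^{-t}$. $\square$

**Proposition 10.**

1. In regime (U), the solutions of (9) satisfy $\max_e|x_e(t)-\pi|\to0$, uniformly in $N\ge3$ and in $x(0)$.
2. Let $\pi$ be any equilibrium of (1) with $\kappa<1$. There are $\delta>0$ and $N_0$ such that the same convergence holds uniformly over $N\ge N_0$ and $\|x(0)-\pi\|_\square\le\delta$.

*Proof.* Write $\pi=\pi_{\alpha^*}$ and $B=E(\alpha^*)$. Suprema and infima are taken over the whole family of solutions in question. "Eventually" means after a time that is uniform over this family. By Lemma 9, it suffices to prove that $\sup|B_e(t)-B|\to0$.

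*Part 1.* Let $b^+=\limsup_t\sup B_e(t)$ and $b^-=\liminf_t\inf B_e(t)$. Let $\gamma^+$ and $\gamma^-$ be the maximum and minimum of $\gamma$ on $[b^-,b^+]^2$. Lemma 9 gives
$$\lambda(1+\gamma^-)\le E^{-1}(b^-)\le E^{-1}(b^+)\le\lambda(1+\gamma^+).\tag{11}$$

Suppose first that $b^+\le1/2$. Then $1+\gamma^\pm=h(b^\pm)$, so $\Lambda(b^+)\le\lambda\le\Lambda(b^-)$. By uniqueness, $\Lambda<\lambda$ to the left of $B$ and $\Lambda>\lambda$ to its right. Hence $b^+\le B\le b^-$.

Suppose instead that $b^+>1/2$. Since $\gamma$ is 1-Lipschitz in each variable, $\gamma^+\le\gamma^-+2(b^+-b^-)$. So
$$(1-b^+)E^{-1}(b^+)\le\lambda\big[(1-b^+)(1+\gamma^-)+b^+-b^-\big]\le\lambda(1-b^-)(1+\gamma^-)\le(1-b^-)E^{-1}(b^-).$$
The mean load $(1-b)E^{-1}(b)$ is strictly increasing in $b$, so $b^+=b^-$. By (11), this common value solves (2), so it equals $B$.

*Part 2.* By Lemma 6, for $B\ge1/2$ we have $\kappa\ge-2(1-B)(2B-1)\ge-1/4$. For $B<1/2$ we have $\kappa>0$. Hence
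$$|\kappa|=2\lambda|1-2B|\,E'(\alpha^*)<1 .\tag{12}$$
Consequently there are small $r_0,\sigma>0$, and $c_0<1$, such that the following holds for $0<r\le r_0$:

> $(*)$ If $|B_{uw}-B|\le r$ and $|B_{vw}-B|\le r$ for all but at most $\sigma rN$ stations $w\neq u,v$, then $|E(\alpha_{uv})-B|\le c_0r$.

Indeed, the hypothesis gives $|\alpha_{uv}-\alpha^*|\le\lambda(2|1-2B|r+2r^2+3\sigma r)$.

Fix $r\le r_0$, to be chosen in Step 2, and let $N\ge\max(3,1/r)$. The constants in $O(\cdot)$ do not depend on $r$ or $N$. We will separate out a few exceptional stations, as is done for exponential random graphs in [BNN].

*Step 1: most links stay close to $\pi$.* Let $\mathcal O$ be the set of laws lying stochastically between $\pi_{E^{-1}(B-r)}$ and $\pi_{E^{-1}(B+r)}$. It is a neighbourhood of $\pi$.

Let $K_0$ be the Lipschitz constant of Lemma 8, so that $\|x(t)-\pi\|_\square\le\delta e^{K_0t}$. Duhamel's formula around $Q(\alpha^*)$, together with Lemma 9 and (10), gives
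$$\|x(t)-\pi\|_1\le2Ce^{-t}+24\lambda\delta\,te^{K_0t}.$$
Put $\eta=\sigma r/3$. By Markov's inequality we can choose $t_1$, and then $\delta$, so that $x_{uv}(t_1)\notin\mathcal O$ for at most $\eta^2N^2$ ordered pairs. Let $Z$ be the set of stations that meet more than $\eta N$ such links. Then $|Z|\le\eta N$.

Call a link $e$ *good* if both its ends lie outside $Z$ and $x_e(t_1)\in\mathcal O$. As long as all good links remain in $\mathcal O$, statement $(*)$ applies to each of them, with at most $3\eta N$ exceptional stations. It gives $|E(\alpha_e)-B|\le c_0r<r$. By Lemma 9 and continuity, all good links therefore remain in $\mathcal O$ for all $t\ge t_1$.

*Step 2: the exceptional stations recover.* Define
$$G(s)=E\big(\lambda(1+\gamma(s,B))\big),\qquad s\in[0,1].$$
Then $G(B)=B$. For $\alpha\ge\lambda$ we have $\lambda E'(\alpha)\le\alpha E'(\alpha)<1$, so
$$|G'|\le|1-2B|<1 .\tag{13}$$
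Put $b_u=\frac1{N-1}\sum_{w\neq u}B_{uw}$ and $\beta=\limsup_t\sup|b_u(t)-B|$.

Take any station $u$, any $v\notin Z$ with $v\ne u$, and $t\ge t_1$. By Step 1, $|B_{vw}-B|\le r$ for all but $2\eta N$ stations $w$. Since $\gamma$ is affine in each variable,
$$E(\alpha_{uv})=G(b_u)+O(r).$$
By Lemma 9, eventually $|B_{uv}-B|\le|1-2B|\beta+O(r)$ for all such $u,v$. Averaging over $v$ gives $\beta\le|1-2B|\beta+O(r)$. Thus $\beta=O(r)$.

So eventually $B_{uw}=B+O(r)$ for all $u$ and all $w\notin Z$. It follows that $\alpha_e=\alpha^*+O(r)$ for every link $e$. By Lemma 9,
$$r_\infty:=\limsup_t\sup|B_e(t)-B|=O(r).$$
Choose $r$ so small that this bound gives $r_\infty<r_0$.

*Step 3: convergence.* For each $r'\in(r_\infty,r_0]$, statement $(*)$ eventually applies to every link with radius $r'$. Lemma 9 gives $r_\infty\le c_0r'$. Letting $r'\downarrow r_\infty$ shows that $r_\infty=0$. $\square$

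### 5.3 Proof of Theorem 4

*Part 1.* By Proposition 10(1), choose $T$ so that every solution of (9) is within $\varepsilon/2$ of $\pi$ from time $T$ on. Applying Lemma 8 from time $t-T$ gives the first bound. The same argument gives this bound for the supremum over any sufficiently late time window of fixed length.

For the second bound, fix a station $u$ and let $F_e=X_e(C)$. We have
$$\gamma(F_{uw},F_{vw})-\gamma(F_{uw},B)=(1-2F_{uw})(F_{vw}-B).$$
By the definition of the cut norm, it follows that
$$\frac1{N-1}\sum_{v\ne u}\Big|\alpha_{uv}(X)-\lambda\big(1+\gamma(X^u(C),B)\big)\Big|=O\big(\|X-\pi\|_\square+1/N\big).$$
So $X^u$ solves
$$\dot\xi=\xi\,Q\big(\lambda(1+\gamma(\xi(C),B))\big)\tag{14}$$
up to a drift error of this size, and a martingale with jumps $O(1/N)$ and jump rate $O(N)$.

By (13) and Lemma 9, the solutions of (14) converge to $\pi$ uniformly. Choose $T'$ such that they are all within $\varepsilon/2$ of $\pi$ at time $T'$. For large $t$ and $N$, the drift error and the martingale stay below any prescribed constant on $[t-T',t]$, except with probability $e^{-cN}$. Gronwall's lemma and a union bound over $u$ give the second bound.

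*Part 2.* Take $\delta$ from Proposition 10(2). We may assume that $\varepsilon\le\delta$. Choose $T\ge1$ so that solutions of (9) started in the $\delta$-ball around $\pi$ are within $\varepsilon/2$ of $\pi$ from time $T$ on.

By Lemma 8, the network started in this ball is within $\varepsilon$ of $\pi$ throughout $[T,2T]$, except with probability $e^{-c'N^2}$. In particular it is in the ball again at time $T$. Restart at times $T,2T,\dots$ and take a union bound. This proves the estimate with $c=c'/3$.

The balls around both outer equilibria contain network states when $N$ is large. To see this, put independent $\pi$-distributed numbers of direct calls on the links. Then apply Hoeffding's inequality and the union bound from Lemma 8.

Taking $\varepsilon$ small, we obtain two initial states whose laws at time $e^{cN^2}$ are at total variation distance $1-o(1)$. Hence the mixing time is at least $e^{cN^2}$.

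Conversely, from any state, the network is empty at time 1 with probability at least $e^{-\lambda N^2}(1-e^{-1})^{CN^2}$. Doeblin's argument then bounds the mixing time by $e^{O(N^2)}$. $\square$

## 6. Proof of Theorem 5

The empirical load distribution of the approximating chain has the drift (1), jumps $O(1/M)$ and jump rate $O(M)$. On a bounded time interval it therefore follows (1) to any fixed accuracy, except with probability $e^{-cM}$. Proposition 10 applies to (1), by taking constant arrays. In regime (B), the proof of Theorem 4(2) now applies with $M$ in place of $N^2$.

In regime (U), write $\pi=\pi_{\alpha^*}$ and $B=E(\alpha^*)$. For each $\delta>0$ there is $T$ such that, from any initial state, the empirical distribution is within $\delta$ of $\pi$ throughout $[T,T+M]$ with probability $1-o(1)$. We show that two copies of the chain contract while both are in this neighbourhood.

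Let $L=Q(\alpha^*)$ and $W_0=\int_0^\infty(e^{tL}1_{\{C\}}-B)\,dt$. Then $W_0$ is nondecreasing and $LW_0=B-1_{\{C\}}$. Differentiating $\pi_\alpha Q(\alpha)W_0=0$ at $\alpha^*$ gives
$$\sum_{k<C}\pi(k)\big(W_0(k+1)-W_0(k)\big)=E'(\alpha^*).\tag{15}$$
Put $W(k)=W_0(k)+\varepsilon k$. For $k<l$,
$$LW(l)-LW(k)\le-1_{l=C}-\varepsilon(l-k).\tag{16}$$

Couple two copies, with loads $(k_i)$ and $(l_i)$, link by link. Pair their departures and give them common arrivals at the smaller of their two rates. Give the excess arrivals to the copy with the larger rate. Let
$$\Delta=\sum_i|W(k_i)-W(l_i)|,$$
and let $D$ be the number of links that are full in exactly one copy.

Departures and common arrivals preserve the order at each link. By (16), they contribute at most
$$-D-(\varepsilon-O(\delta))\sum_i|k_i-l_i|$$
to the drift of $\Delta$. The excess rate per link is at most $(\lambda|h'(B)|+O(\delta))D/M$. By (15), the excess arrivals contribute at most
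$$\big(\lambda|h'(B)|+O(\delta)\big)\big(E'(\alpha^*)+\varepsilon+O(\delta)\big)D .$$

By Theorem 1(4) and (12), $|\kappa|<1$. Choosing first $\varepsilon$ and then $\delta$ small, the total drift is therefore at most $-c\Delta$ for some $c>0$. We always have $\Delta=O(M)$, and $\Delta\ge\varepsilon$ unless the copies agree. Stopping when either copy leaves the neighbourhood, we conclude that the copies coalesce by time $T+O(\log M)$ with probability $1-o(1)$. $\square$

## References

- [BDFR] A. Budhiraja, P. Dupuis, M. Fischer, K. Ramanan, Local stability of Kolmogorov forward equations for finite state nonlinear Markov processes, *Electron. J. Probab.* 20 (2015).
- [BL] G. Brightwell, M. Luczak, A fixed-point approximation for a routing model in equilibrium, arXiv:1306.5002.
- [BNN] G. Bresler, D. Nagaraj, E. Nichani, Metastable mixing of Markov chains: efficiently sampling low temperature exponential random graphs, *Ann. Appl. Probab.* 34 (2024).
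- [CDP] P. Caputo, P. Dai Pra, G. Posta, Convex entropy decay via the Bochner–Bakry–Emery approach, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009).
- [CH] J.-P. Crametz, P. J. Hunt, A limit result respecting graph structure for a fully connected loss network with alternative routing, *Ann. Appl. Probab.* 1 (1991).
- [CJ] D. Chafaï, A. Joulin, Intertwining and commutation relations for birth–death processes, *Bernoulli* 19 (2013).
- [CJPB] D. Cuesta, M. Jonckheere, B. Prabhu, O. Brun, Retrials in loss systems: mean-field analysis, Erlang bounds, and power-of-$d$ comparison, arXiv:2611.06267.
- [DN] R. W. R. Darling, J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surv.* 5 (2008).
- [GHK] R. J. Gibbens, P. J. Hunt, F. P. Kelly, Bistability in communication networks, in *Disorder in Physical Systems*, Oxford Univ. Press, 1990.
- [GM] C. Graham, S. Méléard, Propagation of chaos for a fully connected loss network with alternate routing, *Stochastic Process. Appl.* 44 (1993).
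- [H] A. Harel, Convexity properties of the Erlang loss formula, *Oper. Res.* 38 (1990).
- [KHJ] I. Kontoyiannis, P. Harremoës, O. Johnson, Entropy and the law of small numbers, *IEEE Trans. Inform. Theory* 51 (2005).
- [MR] D. Martirosyan, Ph. Robert, The equilibrium states of large networks of Erlang queues, *Adv. Appl. Probab.* 52 (2020); arXiv:1811.04763.
- [O] S. Olesker-Taylor, Metastability in loss networks with dynamic alternative routing, *Ann. Appl. Probab.* 32 (2022); arXiv:2008.08691.
- [T] D. Tibi, Metastability in communication networks, arXiv:1002.0796.
- [Y] Y. Yu, Monotonic convergence in an information-theoretic law of small numbers, *IEEE Trans. Inform. Theory* 55 (2009).
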